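\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\su}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The Growth Rate of Equations and Syzygies of Secant Varieties of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

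\begin{abstract}
Over a field of characteristic $0$, let $C_d(r)$ be the largest degree of a minimal generator of the ideal of the $r$th secant variety of $\Gr(d,n)$, as $n$ varies. We prove that $C_d(r)=\exp\exp(r^{2+o(1)})$ for every $d\ge3$, and that the degrees of the $i$th syzygies grow at the same rate. Hence a bound independent of $d$ and $n$, of the kind stated by Laudone, is at least $\exp\exp(r^{2-o(1)})$. The lower bound recorded in his paper is $r+2$. Our lower bound already holds for scheme-theoretic equations. Our upper bound is explicit, but depends on $d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bk$ be a field of characteristic $0$. The Pl\"ucker embedding identifies the Grassmannian $\Gr(d,n)$ with the set of decomposable tensors in $\mathbf P(\bigwedge^d\bk^n)$. We write $\Sec_r(\Gr(d,n))$ for the closure of the set of sums of $r+1$ decomposable tensors.

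Draisma and Eggermont \cite{DE} proved that this variety has set-theoretic equations of a degree that depends only on $r$. The main theorems of Laudone \cite{La} state that its ideal is generated in degree at most some $C(r)$, and that its $i$th syzygies have degree at most some $C(i,r)$. No values are given for these constants. The only lower bound in \cite{La} is $C(r)\ge r+2$, which comes from Pfaffians.

We determine how fast these degrees grow with $r$. Let $C_d(i,r)$ be the largest degree, over all $n$, in which $\Tor_i(\bk[\Sec_r(\Gr(d,n))],\bk)$ is nonzero, with Tor taken over the ambient polynomial ring. Put $C_d(r)=C_d(1,r)$. Thus $C_2(r)=r+2$, and any admissible $C(r)$ is at least $C_d(r)$ for every $d$.

\begin{theorem}\label{A}
For every $d\ge3$ we have $C_d(r)=\exp\exp(r^{2+o(1)})$ as $r\to\infty$. More precisely:
\begin{enumerate}
\item[(a)] Let $\epsilon>0$ and $r\ge r_0(\epsilon)$. For all $d\ge3$ and $n\ge d+3r$, the forms of degree at most $\exp\exp(r^{2-\epsilon})$ do not cut out $\Sec_r(\Gr(d,n))$ as a scheme.
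\item[(b)] There is an absolute constant $c$ with $C_d(r)\le\exp\exp(c\,d^2(r+1)^2)$ for all $d$ and $r$.
\end{enumerate}
\end{theorem}

Every later step of the resolution behaves in the same way.

\begin{theorem}\label{B}
For all $d\ge3$, $i\ge1$ and $r\ge r_0(\epsilon)$,
\[
r^{2-\epsilon}\le\log\log C_d(i,r)\le c\,d^2(r+1)(r+i).
\]
\end{theorem}

We do not remove the $o(1)$, and we do not prove an upper bound independent of $d$. The natural remaining question is whether $\sup_dC_d(r)=\exp\exp\Theta(r^2)$.

\subsection{Outline of Argument}
The upper bounds follow from known estimates. The lower bound has four steps.
\begin{enumerate}
\item From a suitable relation $p_1+\dots+p_m=0$ among decomposable $3$-forms we build a point of the secant variety. The local equations at that point detect the syzygies of the scheme of all such relations (\S\ref{s2}).
\item We realize the deformations of a vector configuration inside that scheme, using a bounded number of $3$-forms for each vector (\S\ref{s3}).
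\item We turn a system of equations of length $h$ in $N\times N$ matrices into a configuration of $O(hN)$ vectors (\S\ref{s4}).
\item We pack a Mayr--Meyer ideal with nearly $N^2$ levels into a short system of matrix equations. This produces the exponent $2$ (\S\ref{s5}).
\end{enumerate}
Theorem \ref{B} is deduced in \S\ref{s6}.

\subsection{Relation to previous work}
\begin{itemize}
\item Sam \cite{Sa} proved bounded generation for Veronese embeddings. For Grassmannians, the hypersurface $\Sec_2(\Gr(3,7))$ of degree $7$ shows that $r+2$ is not the true value \cite{AOP}. We know of no earlier superpolynomial lower bound for Grassmannians.
\item The doubly exponential growth comes from Mayr and Meyer \cite{MM}; see also \cite{BS}. McCullough and Peeva \cite{MP} used Rees algebras to turn such syzygies into generators of prime ideals, and \S\ref{s2} finds that mechanism inside a secant variety. Recovering a decomposition from a flattening is a standard device; see \cite{BB}.
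\item Retracting onto a torus-fixed locus, after checking that the tangent vectors of one sign are trivial, is Jelisiejew's method \cite{Je}. The $2$-forms of Lemma \ref{surface} are those of Kitaev's surface code \cite{Ki}. Section \ref{s4} is a von Staudt construction with matrix coefficients, as in \cite{KPY}. Extracting many independent products from one matrix product goes back to Ruzsa--Szemer\'edi \cite{RS} and Strassen \cite{St}.
\item We do not use the uniformity in $d$ stated in \cite{La}, and we could not confirm its proof. That proof needs all monomial ideals of the ring $\cP_M$ of \cite[\S2]{La} to be finitely generated. For $M\ge2$ and $\nu\ge5$, consider the tensor product of the $v_a\wedge v_b\wedge v_{\nu+1}\wedge\dots\wedge v_{2\nu-4}$ over the edges $ab$ of a cycle on $\{1,\dots,\nu\}$. Under the two products of \cite{La}, a multiple of a monomial contains its incidence matrix as a submatrix. A cycle contains no shorter cycle, so these monomials form an infinite antichain.
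\end{itemize}

\subsection{Conventions}
The secant varieties are defined over $\mathbf Q$, so we take $\bk=\mathbf C$. We write $\iota_\phi$ for contraction with a covector, and $\su\omega$ for the support of an alternating tensor $\omega$.

A \emph{germ} is the formal neighborhood of a point of a scheme. We identify it with its functor of points on Artinian local $\bk$-algebras $(R,\fm)$.

We use the formal implicit function theorem as follows. Let $v_0$ be a vector in a representation of $\GL(U)$, and let $\fn\subset\mathfrak{gl}(U)$ be a subspace. Let $\kappa$ be a linear map to $\fn$ with $\kappa(v_0)=0$ and $\kappa(\xi v_0)=\xi$ for $\xi\in\fn$. Then for each deformation $v$ of $v_0$ there is a unique $\xi\in\fn\otimes\fm$ with $\kappa((1+\xi)v)=0$. We call the map $v\mapsto(1+\xi)v$ \emph{normalization by $\kappa$}. It fixes every $v$ with $\kappa(v)=0$.

\section{Tight Circuits}\label{s2}

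Let $O=\bk[x]$ be a polynomial ring in several variables, and let $J=(F_1,\dots,F_e)$ be generated by forms of positive degree. Let $Y$ be the germ of $\operatorname{Spec}O/J$ at the origin, with complete local ring $O_Y$. Write $\Syz\subset O^e$ for the syzygy module of the $F_\alpha$. Write $\Syz_{\le\Delta}$ for the graded submodule generated by the syzygies whose entries have degree at most $\Delta$.

\begin{definition}
A \textbf{circuit} is a tuple $p=(p_1,\dots,p_m)$, $m\ge3$, of decomposable elements of $\bigwedge^3U$ whose supports span $U$ and whose linear relations are exactly the multiples of $\sum p_i=0$. Put $L=\sum_i\bigwedge^2\su{p_i}$. The circuit is \textbf{tight} if
\begin{enumerate}
\item[(T1)] $\dim L=3m-\dim U$;
\item[(T2)] the scheme $\{Q\in\Gr(3,U):\bigwedge^2Q\subset L\}$ consists of the $m$ reduced points $\su{p_i}$.
\end{enumerate}
\end{definition}

Let $\cP$ be the smooth germ at $p$ of $m$-tuples $(q_i)$ of decomposable elements of $\bigwedge^3U$. Let $\cX\subset\cP$ be defined by $\sum q_i=0$.

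\begin{definition}
Let $D\ge\max\deg F_\alpha$. The circuit \textbf{encodes $J$ in degree $D$} if there are $u_{i1},u_{i2},u_{i3}\in U\otimes O$ of degree at most $D$ with the following properties. The products $\sigma_i=u_{i1}\wedge u_{i2}\wedge u_{i3}$ satisfy $\sigma_i(0)=p_i$ and $\sum\sigma_i\equiv0\bmod J$, and the resulting morphism $\sigma\colon Y\to\cX$ has a left inverse.
\end{definition}

Fix a tight circuit that encodes $J$ in degree $D$, and let $r+1\ge m$. View the $u_{is}$ as a map $u\colon\bk^{3m}\to U\otimes O$. Choose $w\colon\bk^{3m}\to W$ so that $(u(0),w)$ is an isomorphism onto $U\oplus W$. With $\Theta=\sum_ie_{i1}\wedge e_{i2}\wedge e_{i3}\in\bigwedge^3\bk^{3m}$, expand
\[
(u+tw)(\Theta)=\Theta_0+t\Theta_1+t^2\Theta_2+t^3\Theta_3.
\]
Since $J$ is homogeneous, $\Theta_0=\sum F_\alpha G_\alpha$ with $G_\alpha\in\bigwedge^3U\otimes O$ and $\deg(F_\alpha G_\alpha)\le3D$.

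Let $\theta_{m+1},\dots,\theta_{r+1}$ be volume forms on new $3$-dimensional spaces, and let $\theta$ be their sum. Set $V=U\oplus W\oplus\bigoplus_i\su{\theta_i}$, so that $\dim V=3r+3$. Let $Z\subset\bigwedge^3V$ be the cone over $\Sec_r(\Gr(3,V))$. Then
\begin{equation}\label{family}
\sum_\alpha\frac{F_\alpha}{t}G_\alpha+\Theta_1+\theta+t\Theta_2+t^2\Theta_3\in Z\qquad(t\ne0).
\end{equation}
Setting $x=0$ and letting $t\to0$ shows that $z_0=\Theta_1(0)+\theta$ lies in $Z$.

Suppose the contraction map $V^*\to\bigwedge^2V$ of a tensor $z$, over any base ring, is split injective. We denote its image by $L_z$, and the scheme $\{Q\in\Gr(3,V):\bigwedge^2Q\subset L_z\}$ by $\Gamma(z)$.

\begin{lemma}\label{fiber}
The contraction map of $z_0$ is injective, and $\Gamma(z_0)$ consists of the $r+1$ reduced points $\su{p_i}$ and $\su{\theta_i}$. Over $O_Y$, the subspaces $\su{\sigma_i}$ and $\su{\theta_i}$ are points of $\Gamma(\Theta_1+\theta)$.
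\end{lemma}

\begin{proof}
Over $O_Y$, the dual of $\bk^{3m}$ is $u^*U^*\oplus w^*W^*$. We have $u(\iota_{u^*\phi}\Theta)=\iota_\phi\Theta_0=0$ for $\phi\in U^*$, and $u(\iota_{w^*\psi}\Theta)=\iota_\psi\Theta_1$ for $\psi\in W^*$. So the $W^*$-contractions of $\Theta_1$ span $\sum\bigwedge^2\su{\sigma_i}$. This gives the containments in the last assertion. By (T1), it also shows that contraction with $z_0$ maps $W^*$ isomorphically onto $L$.

For $0\ne\phi\in U^*$, view $\iota_\phi z_0\in U\otimes W$ as a map $W^*\to U$. Its image is $\iota_\phi L$, which is the sum of the planes $\su{p_i}\cap\ker\phi$ over those $i$ with $\iota_\phi p_i\ne0$. There are at least two such $i$, because $\sum\iota_\phi p_i=0$. No two of the $\su{p_i}$ share a plane, since the pencil joining them would violate (T2). Thus $\iota_\phi z_0$ has rank at least $3$. It follows that the contraction map is injective, and that
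\[
L_{z_0}=L\oplus L'\oplus\bigoplus_i\textstyle\bigwedge^2\su{\theta_i},
\]
where all nonzero elements of $L'\subset U\otimes W$ have rank at least $3$.

The torus that scales the summands of $V$ acts on $\Gamma(z_0)$. A fixed point is a graded subspace. As $L'$ has no element of rank $1$, a fixed point lies in $U$ or equals some $\su{\theta_i}$. A tangent vector that moves a fixed point into another summand would give an element of $L'$ of rank $1$ or $2$. So, by (T2), the fixed points are the listed ones, and they are reduced and isolated. Every connected component of a projective scheme with a torus action contains a fixed point, so there are no other points.
\end{proof}

\begin{lemma}\label{decompose}
Let $\cA$ be a power series ring over the complete local ring of $Z$ at $z_0$, and let $z\in Z(\cA)$ be the tautological point. Then $\Gamma(z)$ is a disjoint union of sections $Q_1,\dots,Q_{r+1}$. If $q_i$ generates $\bigwedge^3Q_i$, then $z=\sum t_iq_i$ with $t_i$ in the total ring of fractions of $\cA$.
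\end{lemma}

\begin{proof}
The scheme $\Gamma(z)$ is proper over $\cA$, and its closed fiber consists of $r+1$ reduced points. Hence it is finite, and equal to $\coprod_{i=1}^{r+1}\operatorname{Spec}\cA/\mathfrak a_i$ for some ideals $\mathfrak a_i$.

The ring $\cA$ is reduced, and its minimal primes lie over the generic point of $Z$. Over the algebraic closure of the residue field at a minimal prime, $z$ is a sum of $r+1$ decomposable tensors. Their supports are independent, since the contraction map is injective and $\dim V=3r+3$. These supports are therefore $r+1$ distinct points of $\Gamma(z)$. So each $\mathfrak a_i$ lies in every minimal prime and is zero, and the supports are the $Q_i$.
\end{proof}

\begin{proposition}\label{detect}
If $\Sec_r(\Gr(3,3r+3))$ is cut out as a scheme by forms of degree at most $\delta$, then
\[
\Syz\subset JO^e+\Syz_{\le3D\delta}.
\]
\end{proposition}

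\begin{proof}
Redundant generators contribute only syzygies with entries of degree at most $D$, so we may assume that the $F_\alpha$ generate $J$ minimally. Let $M$ be the completion at the origin of the graded module $O^e/(JO^e+\Syz_{\le3D\delta})$, with generators $y_\alpha$. We must show that $\Syz$ maps to zero in $M$. Let $R=O_Y\oplus M$ with $M^2=0$, and put
\[
z_R=\Theta_1+\theta+\sum_\alpha y_\alpha G_\alpha.
\]

\emph{Step 1: $z_R\in Z(R)$.} Let $f$ be a form of degree at most $\delta$ that vanishes on $Z$. Evaluate $f$ on \eqref{family}. The coefficient of $t^0$ shows that $f(\Theta_1+\theta)\in J$. The coefficient of $t^{-1}$ is a relation $\sum s_\alpha F_\alpha=0$ with $\deg s_\alpha\le3D\delta$ and $s_\alpha\equiv df_{\Theta_1+\theta}(G_\alpha)\bmod J$. Hence $f(z_R)=0$.

These forms generate the ideal of $Z$ at $z_0\ne0$, so $z_R\in Z(R)$. Choose $\cA$ as in Lemma \ref{decompose} with a surjection $\cA\to R$ that sends $z$ to $z_R$.

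\emph{Step 2: decomposing $z$.} By Lemma \ref{fiber}, the $Q_i$ specialize over $O_Y$ to the $\su{\sigma_i}$ for $i\le m$, and to the $\su{\theta_i}$ for $i>m$. Project $V\otimes\cA$ onto $U\otimes\cA$ along $W$ and the $Q_i$ with $i>m$. The image $z'$ of $z$ specializes over $R$ to $\sum y_\alpha G_\alpha$. Moreover $z'=\sum_{i\le m}t_iq_i$, where we may choose $q\in\cP(\cA)$ to specialize over $O_Y$ to $\sigma$.

Choose a linear map $\lambda\colon\bigwedge^3U\to\bk^{m-1}$ sending $p_1,\dots,p_{m-1}$ to a basis. After rescaling $q_1,\dots,q_{m-1}$ by units that specialize to $1$ in $O_Y$, we have $\lambda(\sum q_i)=0$. Write
\begin{equation}\label{zprime}
z'=\sum_{i<m}\mu_iq_i+t_m\sum_{i\le m}q_i.
\end{equation}
Applying $\lambda$ shows that each $\mu_i$ lies in $\cA$ and maps into $M$.

\emph{Step 3: lifting a syzygy.} Extend the left inverse of $\sigma$ to a morphism $\rho$ from $\cP$ to the germ of $\operatorname{Spec}O$. Since $F_\alpha\circ\rho$ vanishes on $\cX$, we have $F_\alpha(\rho(q))=\psi_\alpha(q)(\sum q_i)$ for some covectors $\psi_\alpha(q)$ on $\bigwedge^3U$.

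Given $s\in\Syz$, put $S(q)=\sum s_\alpha(\rho(q))\psi_\alpha(q)$. Then $S(q)(\sum q_i)=0$ identically on $\cP$. Differentiating along the scaling of $q_i$ shows that $S(q)(q_i)$ vanishes on $\cX$. Now \eqref{zprime} gives $S(q)(z')=\sum\mu_iS(q)(q_i)$ in $\cA$, and the right side maps into $M^2=0$. Hence
\[
\sum_{\alpha,\beta}s_\alpha C_{\alpha\beta}\,y_\beta=0\ \text{ in }M,\qquad\text{where }C_{\alpha\beta}=\psi_\alpha(\sigma)(G_\beta).
\]

Write $\rho(\sigma(x))=x+\sum F_\beta\xi_\beta(x)$. We have $F_\alpha(\rho\sigma)=\sum_\beta C_{\alpha\beta}F_\beta$. By Taylor's formula, $C\equiv1+(\partial_{\xi_\beta}F_\alpha)+K\bmod J$, where the rows $K_\alpha$ of $K$ are syzygies over the completion of $O$. Differentiating $\sum s_\alpha F_\alpha=0$ gives $\sum_\alpha s_\alpha\partial_{\xi_\beta}F_\alpha\equiv0\bmod J$. Therefore $s=-\sum s_\alpha K_\alpha$ in $M$. The $s_\alpha$ vanish at the origin by minimality. By Nakayama's lemma, the image of $\Syz$ in $M$ is zero.
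\end{proof}

\section{From Vector Configurations to Circuits}\label{s3}

\begin{definition}
A \textbf{configuration} consists of pairwise independent vectors $a_j$ spanning a space $A$, and a list of sets of indices $I_g$, called \textbf{blocks}. With $A_g=\operatorname{span}\{a_j:j\in I_g\}$, we require:
\begin{enumerate}
\item[(C1)] $2\le\dim A_g<|I_g|$, and any $\dim A_g$ vectors of the block are independent.
\item[(C2)] If $I_g\ne I_h$, then $|I_g\cap I_h|\le1$ and $A_g\cap A_h=\operatorname{span}\{a_j:j\in I_g\cap I_h\}$.
\item[(C3)] Each block is listed exactly twice. The blocks form a connected hypergraph on the set of all indices. The relations supported on blocks span all linear relations among the $a_j$.
\end{enumerate}
\end{definition}

It follows that $a_j\in A_g$ only if $j\in I_g$. Let $B_g$ be the dual of the space of relations supported on $I_g$, and let $b_{gj}\in B_g$ be the $j$th coordinate function. Then $b_{gj}\ne0$ for $j\in I_g$, and $\sum_{j\in I_g}a_j\otimes b_{gj}=0$.

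Let $\cY$ be the germ of deformations of the lines $\bk a_j\subset A$ in which each block spans a direct summand of its original rank. The configuration \textbf{encodes $J$ in degree $D\ge\max\deg F_\alpha$} if the $a_j$ and $b_{gj}$ are the values at $0$ of polynomial vectors $a_j(x)$ and $b_{gj}(x)$ of degree at most $D$ with the following properties. We have $\sum_ja_j(x)\otimes b_{gj}(x)\equiv0\bmod J$ for all $g$, and the resulting morphism $Y\to\cY$ has a left inverse.

\begin{lemma}\label{block}
Let $j_0\in I_g$. If $\sum_{j\in I_g}\lambda_ja_j\otimes b_{gj}\in a_{j_0}\otimes B_g$, then $\lambda_j$ is constant on $I_g\setminus\{j_0\}$. If the sum is zero, then $\lambda_j$ is constant on $I_g$.
\end{lemma}

\begin{proof}
Take a relation $(\beta_j)$ whose support consists of $\dim A_g+1$ indices, including $j_0$ and any two prescribed others. Modulo $a_{j_0}$, it is up to scalar the only relation among the remaining vectors of its support. Since $(\lambda_j\beta_j)$ is also such a relation, the first assertion follows. The second follows from the first because $a_{j_0}\otimes b_{gj_0}\ne0$.
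\end{proof}

\subsection{Slices}
Take a new vector $c_g$ for each $g$, and set
\[
U'=\bigoplus_g(B_g\oplus\bk c_g),\qquad U_0=A\oplus U',\qquad\Pi_j=\sum_{g:\,j\in I_g}b_{gj}\wedge c_g,\qquad\tau_j=a_j\wedge\Pi_j.
\]
The form $\Pi_j$ has rank $2k_j$, where the even number $k_j$ counts the blocks containing $j$. We have $\sum\tau_j=0$. By Lemma \ref{block} and connectedness, this is the only relation among the $\tau_j$. Let $L_j=\bk\Pi_j\oplus(a_j\wedge\su{\Pi_j})$ be the space of contractions of $\tau_j$.

\begin{lemma}\label{contr}
\textup{(1)} If $\eta_j\in L_j$ and $\sum\eta_j=0$, then there is a unique $\phi\in U_0^*$ with $\eta_j=\iota_\phi\tau_j$ for all $j$.

\textup{(2)} For each $j$ we have $(a_j\wedge U_0)\cap\sum_{j'}L_{j'}\subset L_j$.
\end{lemma}

\begin{proof}
(1) The equation splits into its components in $\bigwedge^2U'$, in $A\otimes B_g$ and in $A\otimes c_g$. Their solution spaces have dimensions $\dim A$ by (C3), $1$ by Lemma \ref{block}, and $\dim B_g$ respectively. The total is $\dim U_0$. The map $\phi\mapsto(\iota_\phi\tau_j)_j$ is injective, so it gives all solutions.

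(2) Use the same components. If $a_j\otimes c_g\in A_g\otimes c_g$, then $j\in I_g$. If $0\ne a_j\otimes b=\sum\lambda_{j'}a_{j'}\otimes b_{gj'}$, then $j\in I_g$, and Lemma \ref{block} gives $b\in\bk b_{gj}$.
\end{proof}

Let $\cT$ be the germ at $\tau=(\tau_j)$ of tuples $(\tau_j')$ with $\tau'_j\in\GL(U_0)\tau_j$ and $\sum\tau_j'=0$. Call a point \emph{standard} if $\tau_j'=a_j'\wedge\sum_{g:\,j\in I_g}b_{gj}'\wedge c_g$, where $a_j'$ deforms $a_j$ in $A$ and $b'_{gj}$ deforms $b_{gj}$ in $B_g$. In that case $\sum_ja_j'\otimes b_{gj}'=0$ for every $g$, so the lines spanned by the $a_j'$ form a point of $\cY$.

\begin{lemma}\label{standard}
The germ $\cT$ retracts onto its subgerm of standard points.
\end{lemma}

\begin{proof}
Choose distinct integers $0<\gamma_g<\gamma$. Give $A$, $B_g$, $c_g$ the weights $0$, $\gamma-\gamma_g$, $\gamma+\gamma_g$, and lower all weights on $\bigwedge^3U_0$ by $2\gamma$. Then $\mathbf G_m$ acts on $\cT$. The fixed locus in the orbit of $\tau_j$ is locally the orbit of the centralizer of $\mathbf G_m$. So the fixed points of $\cT$ are the standard ones.

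We claim that all tangent vectors $(\dot\tau_j)$ of positive weight lie in $\mathfrak{gl}(U_0)\tau$. The tangent space splits according to the summands of $\bigwedge^3U_0$. Positive weights occur only in the following three types, where $g\ne h$.

\emph{Type $\bigwedge^3U'$.} Here $\dot\tau_j=\dot a_j\wedge\Pi_j$ with $\dot a_j\in U'$. Let $\lambda_j$ be a fixed coordinate of $\dot a_j$ in $B_h$ or in $\bk c_h$. Then $\sum\dot\tau_j=0$ gives $\sum_j\lambda_jb_{gj}=0$ for all $g\ne h$. By (C3), $(\lambda_j)$ annihilates all relations among the $a_j$. Hence $\dot a_j=\xi a_j$ for some $\xi\in\Hom(A,U')$.

\emph{Type $A\otimes(c_g\wedge c_h)$.} Here $\dot\tau_j=\beta_ja_j\wedge c_g\wedge c_h$, where $(\beta_j)$ is a relation supported on $I_g\cup I_h$. By (C2) it is the sum of a relation on $I_g$ and a relation on $I_h$. These come from $\Hom(B_g,\bk c_h)$ and $\Hom(B_h,\bk c_g)$.

\emph{Type $A\otimes B_h\otimes c_g$.} Here $\dot\tau_j=a_j\wedge v_j\wedge c_g$ with $\sum a_j\otimes v_j=0$. The vector $v_j\in B_h$ is arbitrary for $j\in I_g$, has the form $\lambda_jb_{hj}$ for $j\in I_h\setminus I_g$, and is zero otherwise. By (C2) and Lemma \ref{block}, the $\lambda_j$ are all equal. Subtracting the action of an element of $\Hom(\bk c_h,\bk c_g)$ makes them zero. What remains comes from $\Hom(B_g,B_h)$. This proves the claim.

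Choose a graded subspace $\fn\subset\mathfrak{gl}(U_0)$ that maps isomorphically onto the positive part of the tangent space. Choose a graded left inverse $\kappa$ of $\xi\mapsto\xi\tau$. Normalization by $\kappa$ retracts $\cT$ onto $\cT\cap\ker\kappa$. This germ contains the standard points and has no tangent vector of positive weight. So its ring is generated by homogeneous elements whose nonzero weights all have the same sign. The subring of weight zero then maps isomorphically onto the ring of the fixed locus, which gives the retraction.
\end{proof}

\subsection{Splitting the slices}
We now write each $\tau_j$ as a sum of decomposable tensors.

\begin{lemma}\label{surface}
For each even $k\ge2$ there is a space $P$, and $\dim P+k$ decomposable forms $\bar\pi_s\in\bigwedge^2P$ whose supports span $P$, such that:
\begin{enumerate}
\item[(a)] Up to scalar, $\sum\bar\pi_s=0$ is their only linear relation.
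\item[(b)] The decomposable elements of their span are the multiples of the $\bar\pi_s$. Their span meets $\su{\bar\pi_s}\wedge P$ in $\bk\bar\pi_s$.
\item[(c)] If $v_s\in P$ and $\sum v_s\wedge\bar\pi_s=0$, then some $v\in P$ satisfies $v_s-v\in\su{\bar\pi_s}$ for all $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a connected cover of the square torus that has genus $k/2$ and is branched at most over the corner. Pull back the $10\times10$ grid. The resulting graph is bipartite, its only $4$-cycles bound squares, and two squares share at most two vertices.

For a square $s$ with vertices $x,y,z,w$ in positive cyclic order, put
\[
\bar\pi_s=(e_x-e_z)\wedge(e_y-e_w)=e_x\wedge e_y+e_y\wedge e_z+e_z\wedge e_w+e_w\wedge e_x.
\]
The supports span the space $P$ of vectors whose coordinates sum to zero on each color class. Euler's formula shows that there are $\dim P+k$ squares. As $\bar\pi_s$ is the cellular boundary of $s$, (a) holds.

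(b) An element of the span is a $1$-cycle, so the graph formed by its edges has no leaves. For a decomposable $2$-form this graph is complete multipartite. It must therefore be the boundary of one square. The edges of an element of $\su{\bar\pi_s}\wedge P$ all touch $s$, and the only cycle among those edges is the boundary of $s$.

(c) Fix a vertex $x$, and let $yz$ be an edge that avoids $x$ and its neighbors. The coefficient of $e_x\wedge e_y\wedge e_z$ shows that the $x$-coordinates of $v_s$ agree for the two squares containing $yz$. The squares at $x$ and the edges touching a neighbor of $x$ form a contractible subcomplex, whose complement is connected. So the $x$-coordinate of $v_s$ is the same for all $s\not\ni x$. Define $v$ by these common values.

Then $v_s-v$ is supported on the vertices of $s$, and $\sum(v_s-v)\wedge\bar\pi_s=0$. No three vertices lie on two different squares, so every term vanishes. Thus $v_s-v\in\su{\bar\pi_s}$, and in particular $v\in P$.
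\end{proof}

Apply the lemma with $k=k_j$ to get a space $P_j$. Let $H_j$ be the external direct sum of the planes $\su{\bar\pi_s}$. It carries the symplectic element $\Omega_j=\sum_s\bar\pi_s\in\bigwedge^2H_j$. Let $K_j$ be the kernel of $H_j\to P_j$. Since $\Omega_j$ maps to zero in $\bigwedge^2P_j$, we have $K_j^\perp\subset K_j$. The image of $\Omega_j$ modulo $K_j^\perp$ has support $K_j/K_j^\perp$, which has dimension $2k_j$. We can therefore lift $H_j\to P_j$ to a surjection
\[
f_j\colon H_j\to\su{\Pi_j}\oplus P_j,\qquad\ker f_j=K_j^\perp,\qquad f_j(\Omega_j)=\Pi_j.
\]
From now on put $P=\bigoplus P_j$, $U=U_0\oplus P$, $\pi_{js}=f_j(\bar\pi_s)$ and $p_{js}=a_j\wedge\pi_{js}$. Then $\sum_sp_{js}=\tau_j$.

\begin{lemma}\label{tight}
The $p_{js}$ form a tight circuit in $\bigwedge^3U$.
\end{lemma}

\begin{proof}
Their supports span $U$. In a relation among the $p_{js}$, the component in $A\otimes\bigwedge^2P_j$ shows that the coefficients do not depend on $s$. So it is a relation among the $\tau_j$, and we have a circuit.

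(T1) A dependency among the spaces $\bigwedge^2\su{p_{js}}$ is an equation $\sum\lambda_{js}\pi_{js}+\sum a_j\wedge f_j(v_j)=0$ with $v_j\in H_j$. Its components in $\bigwedge^2P_j$ and $A\otimes P_j$ say that $\lambda_{js}$ is independent of $s$ and that $v_j\in K_j$. What remains is a dependency among the $L_j$. By Lemma \ref{contr}(1), the dependencies form a space of dimension $\dim U_0+\sum\dim K_j^\perp=\dim U$.

(T2) Write $L=L^1\oplus L^2$, where $L^1=\sum a_j\wedge f_j(H_j)$ and $L^2=\operatorname{span}(\pi_{js})$. Let $0\ne\eta\in L^2$ be decomposable. Suppose its projection to $\bigwedge^2P$ is zero. Then $\eta$ is a combination of the $\Pi_j$, so it has rank at least $4$ because every block is listed twice. This is impossible. By Lemma \ref{surface}(b), it follows that $\eta\equiv\lambda\pi_{js}\bmod\bigwedge^2U_0$ for some $j,s$ and $\lambda\ne0$. Contracting with $P^*$ gives $\su\eta=\su{\pi_{js}}$. So the decomposable elements of $L^2$ are the multiples of the $\pi_{js}$.

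The space $\su{\pi_{js}}\wedge U$ meets $\bigwedge^2U_0$ trivially. Hence Lemma \ref{surface}(b) also gives
\begin{equation}\label{isolated}
L^2\cap(\su{\pi_{js}}\wedge U)=\bk\pi_{js}.
\end{equation}

Scaling $A$ acts on the scheme in (T2). As in Lemma \ref{fiber}, it suffices to examine the fixed points and their homogeneous tangent vectors. The space $L$ has no component in $\bigwedge^2A$, and $L^2$ contains no pencil of decomposable forms. So a fixed point is $\bk a\oplus\su{\pi_{js}}$ with $a\in A$. The component in $A\otimes P_j$ forces $a\in\bk a_j$.

The same two facts rule out tangent vectors that move $\su{\pi_{js}}$ into $A$, or $a_j$ into $U'\oplus P$. A tangent vector of weight zero fixes $\su{\pi_{js}}$ by \eqref{isolated}. It then fixes $\bk a_j$, again by the component in $A\otimes P_j$.
\end{proof}

Let $\cX\subset\cP$ be the germs attached to this circuit. Call $q\in\cP(R)$ \emph{clustered} if, for each $j$, the $q_{js}$ have a common factor $a_j'$ deforming $a_j$, and $\tau'_j=\sum_sq_{js}$ lies in $\bigwedge^3U_0\otimes R$.

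\begin{lemma}\label{lift}
If $q$ is clustered, then $\tau_j'$ is an $R$-point of $\GL(U_0)\tau_j$. Clustered points of $\cP$ lift to clustered points along surjections of Artinian rings.
\end{lemma}

\begin{proof}
Fix $j$. Write $q_{js}=a'\wedge f'(\bar\pi_s)$, where $f'$ deforms $f_j$ and takes values in a fixed complement of $\bk a_j$. Put $\Pi'=f'(\Omega_j)$. For $\phi\in P^*$ we have $\phi(a')\Pi'=a'\wedge\iota_\phi\Pi'$. Wedging with $a'$ gives $\phi(a')=0$, and then $\iota_\phi\Pi'=0$.

Let $K'$ be the kernel of the $P_j$-component of $f'$. The last equation, for $\phi\in P_j^*$, says that $f'$ kills $K'^\perp$. So $K'$ is coisotropic, and $f'$ induces a split injection on $(H_j\otimes R)/K'^\perp$. The form $\Pi'$ is symplectic on the rank $2k_j$ summand $f'(K')$, which must lie in $U_0\otimes R$. This proves the first assertion.

Conversely, a vector $a'\in U_0\otimes R$, a coisotropic summand $K'$, and a map $f'$ with $f'(K'^\perp)=0$ and $f'(K')\subset U_0\otimes R$ give clustered tensors $q_{js}$. Such data lift, because the Grassmannian of coisotropic subspaces is smooth.
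\end{proof}

The map $\xi\mapsto(\xi\tau_j)_j$ embeds $\Hom(U_0,P)$ in $\bigoplus_j\bigwedge^2U_0\otimes P$. Choose a left inverse. Let $\kappa(q)$ be its value on the $\bigwedge^2U_0\otimes P$-components of the sums $\sum_sq_{js}$. Then $\kappa$ vanishes on clustered points.

\begin{lemma}\label{cluster}
Every point $q$ of $\cX$ with $\kappa(q)=0$ is clustered.
\end{lemma}

\begin{proof}
We induct on the length of $R$. Let $0\ne\varepsilon\in\fm$ satisfy $\varepsilon\fm=0$. By induction and Lemma \ref{lift}, $q=q'+\varepsilon\dot p$, where $q'\in\cP(R)$ is clustered and $\dot p$ is tangent to $\cP$. Then $\sum\dot p_{js}\in\bigwedge^3U_0$ and $\kappa(\dot p)=0$. It suffices to show that the first-order deformation $\dot p$ is clustered.

Write $\dot p_{js}=\dot a_{js}\wedge\pi_{js}+a_j\wedge\dot\pi_{js}$, and grade $\bigwedge^3U$ by the degree in $P_j$. Terms with first index other than $j$ have degree at most $1$. We are free to change $\dot a_{js}$ by an element of $\su{p_{js}}$. The component of degree $3$ and Lemma \ref{surface}(c) let us assume that the $P_j$-part of $\dot a_{js}$ is independent of $s$. That part then contributes only in degree $1$. The component of degree $2$ and Lemma \ref{surface}(a) show that the rest of $\dot a_{js}$ is independent of $s$ modulo $a_j$. So we may take $\dot a_{js}=\dot a_j$, and
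\[
\dot\tau_j:=\sum_s\dot p_{js}=\dot a_j\wedge\Pi_j+a_j\wedge\dot\Pi_j,\qquad\dot\Pi_j\in f_j(H_j)\wedge U.
\]

Only $j$ and $j'$ contribute to the component in $A\otimes(P_j\wedge P_{j'})$. The $a_j$ are pairwise independent, so no $\dot\Pi_j$ has a component in $\bigwedge^2P$.

Now let $\phi\in P_{j_0}^*$, and put $\eta_j=\iota_\phi\dot\tau_j=\phi(\dot a_j)\Pi_j-a_j\wedge\iota_\phi\dot\Pi_j$. Then $\sum\eta_j=0$. For $j\ne j_0$ we have $\iota_\phi\dot\Pi_j\in f_j(H_j)\cap U_0=\su{\Pi_j}$, so $\eta_j\in L_j$. Lemma \ref{contr}(2) gives $\eta_{j_0}\in L_{j_0}$ as well. By Lemma \ref{contr}(1), there is a single $\xi\in\Hom(U_0,P)$ such that the $\bigwedge^2U_0\otimes P$-component of each $\dot\tau_j$ is $\xi\tau_j$. Since $\xi=\kappa(\dot p)=0$, every $\dot\tau_j$ lies in $\bigwedge^3U_0$.
\end{proof}

\begin{proposition}\label{circuit}
Suppose a configuration of $v$ vectors, each in at most four listed blocks, encodes $J$ in degree $D$. Then a tight circuit with $m=O(v)$ encodes $J$ in degree $D$.
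\end{proposition}

\begin{proof}
Use the circuit of Lemma \ref{tight}. As $k_j\in\{2,4\}$, we have $m=O(v)$. Obtain $\sigma_{js}(x)$ from $p_{js}$ by substituting $a_j(x)$ and $b_{gj}(x)$ for $a_j$ and $b_{gj}$. Over $Y$, this is a clustered point of $\cX$ whose sums over $s$ are standard.

By Lemmas \ref{lift} and \ref{cluster}, normalizing by $\kappa$ and summing over $s$ defines a morphism $\cX\to\cT$. Lemma \ref{standard} gives a morphism $\cT\to\cY$. The composite $Y\to\cX\to\cT\to\cY$ is the given morphism, which has a left inverse.
\end{proof}

\section{Matrix Equations}\label{s4}

A \textbf{matrix system} is a finite list of equations in unknown $N\times N$ matrices. Each equation is a sum of terms, and each term is $\pm$ a product of at most three unknowns, possibly the empty product $1$. The \textbf{length} is the number of unknowns plus the total number of terms. We assume given a base solution in real matrices of operator norm at most $1$.

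\begin{proposition}\label{matrix}
Let $N\ge3$, and let $J$ be generated in degrees at most $5$. Suppose polynomials of degree at most $5$ define a morphism from $Y$ to the germ of solutions of a matrix system of length $h$, and that this morphism has a left inverse. Then a configuration of $O(hN)$ vectors, each in at most four listed blocks, encodes $J$ in degree $\exp((hN)^{O(1)})$.
\end{proposition}

\begin{proof}
\emph{Step 1: invertible unknowns.} Substitute $X=X'-4$ for each unknown and expand. Move the negative terms to the other side, and add $1$ to both sides. Each equation now equates two sums of monomials in the $X'$. At the base solution every such monomial has positive definite symmetric part, because $(5/4)^3-1<1$. So all partial sums and partial products are invertible.

Introduce new unknowns for these. Also introduce the constants $1$ and $-1$ through the equations $X^2=X$ and $X^2=1$, of which they are reduced isolated solutions. An equation $X+X'=X''$ can be written as $X=-X_aX''$, $X'=-X_bX''$, $1+X_a+X_b=0$. Without changing the germ of solutions, we obtain $O(h)$ equations
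\[
X_aX_b=X_c\qquad\text{or}\qquad1+X_a+X_b=0
\]
in $O(h)$ invertible unknowns.

\emph{Step 2: a simplicial complex.} We place invertible matrices $T_{vu}=T_{uv}^{-1}$ on the oriented edges $u\to v$ of a graph with base vertex $o$. For each unknown, take a $3$-cycle through $o$ and two new vertices. Its holonomy represents that unknown. For each equation $1+X_a+X_b=0$, take new vertices $u,v,w$ and the edges $ou,ov,ow,uv,wv$. We require the holonomies of $owvo$ and $ouvo$ to be $X_a$ and $X_b$.

Each such requirement, and each equation $X_aX_b=X_c$, says that a closed path $v_1v_2\cdots$ of length at most $9$ has trivial holonomy. Fill this path with a disc, using new vertices $v_i'$ and $v''$ and the triangles $v_iv_{i+1}v_i'$, $v_i'v_{i+1}'v_{i+1}$ and $v_i'v_{i+1}'v''$. The holonomy of the path is trivial exactly when $T$ extends over the disc with trivial holonomy on each triangle. The resulting simplicial complex has $O(h)$ simplices.

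\emph{Step 3: subspaces.} Let $A=\bigoplus_vE_v$, with one copy $E_v=v\otimes\bk^N$ for each vertex. Choose $T$ corresponding to the base solution, with $T=1$ on the edges $ou,ov,ow$ of each additive equation. For each edge put $E_{uv}=\{u\otimes\xi-v\otimes T_{vu}\xi\}$. For each additive equation put
\[
E^1=\{(o-u-v)\otimes\xi\},\qquad E^2=\{(o-w)\otimes\xi+v\otimes X_a\xi\},\qquad E^3=\{(u-w)\otimes\xi-v\otimes X_b\xi\}.
\]
We single out the following \emph{triples}: $(E_u,E_v,E_{uv})$ for each edge; the three edge spaces of each triangle of a disc; and, for each additive equation,
\begin{gather*}
(E_{ou},E_v,E^1),\quad(E_{ov},E_u,E^1),\quad(E_{ow},E_v,E^2),\\
(E_{wv},E_o,E^2),\quad(E_{uv},E_w,E^3),\quad(E^1,E^2,E^3).
\end{gather*}
Each triple spans a space of dimension $2N$.

All nonzero vectors of one of our subspaces involve the same set of vertices, and different subspaces have different sets. So the subspaces meet pairwise trivially. Inspecting these sets also shows that the span of a triple contains no fourth subspace. For $(E^1,E^2,E^3)$, the reason is that $X_a$ and $1+X_a$ are invertible, so every nonzero vector of the span involves at least three of $o,u,v,w$.

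Consider any deformation of the subspaces in which each triple still spans a summand of rank $2N$. The deformed $E_v$ decompose $A\otimes R$, and we identify them with $R^N$ by projection. The deformed edge spaces then define matrices $T$ with trivial holonomy on all triangles of the discs.

For an additive equation, change bases at $u,v,w$ so that $T=1$ on $ou,ov,ow$. The first four triples force the displayed formulas for $E^1$ and $E^2$. By the fifth, $E^3$ has no $o$-component. By the sixth, it consists of the vectors $(u-w)\otimes\xi+v\otimes(1+X_a)\xi$. The fifth now gives $1+X_a=-X_b$. Thus the holonomies of the deformation solve the system.

\emph{Step 4: vectors.} For a triple $(E,E',E'')$, each $e\in E$ is uniquely $e'+e''$ with $e'\in E'$ and $e''\in E''$. Choose a general basis of $E$, independently for each triple. For each basis vector $e$, make $\{e,e',e''\}$ a small block. Choose one further general vector in each subspace, and make all vectors chosen in that subspace a large block. List each block twice. There are $O(hN)$ vectors, each lies in at most four listed blocks, and (C1) holds by generality.

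For a fixed triple, the planes $\operatorname{span}(e,e')$ with $[e]\in\mathbf P^{N-1}$ meet pairwise trivially. So a subspace that meets the general plane nontrivially meets the span of the triple in dimension at least $N$. By Step 3, and since $N>2$, the general plane avoids the subspaces outside the triple and all previously chosen planes. This gives (C2).

The block relations express every vector in terms of bases of the $E_v$, so they span all relations. The complex is connected. So (C3) holds.

A point of $\cY$ gives a deformation as in Step 3. Hence $\cY$ maps to the germ of solutions, and from there to $Y$.

Conversely, carry out the construction with the given solution over $Y$. All coordinates of $a_j(x)$ and $b_{gj}(x)$ are obtained from its entries by linear algebra, using $(hN)^{O(1)}$ arithmetic operations and dividing only by functions that are nonzero at the origin. Multiply by a common denominator with value $1$ at the origin. This gives polynomials of degree at most $\exp((hN)^{O(1)})$. The block relations hold modulo $J$ at the origin, and hence modulo $J$, since $J$ is homogeneous. The composite $Y\to\cY\to Y$ is the identity.
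\end{proof}

\section{Proof of Theorem \ref{A}}\label{s5}

We recall the Mayr--Meyer ideal with $\ell$ levels \cite{MM}, in the presentation of \cite{BS,Sw}. Each level $0,\dots,\ell-1$ has ten variables $s,f,b_1,\dots,b_4,c_1,\dots,c_4$. Level $0$ has the generators $c_i(s-fb_i^2)$. For two consecutive levels, with capital letters for the higher one, the generators are
\begin{gather*}
S-sc_1,\quad F-sc_4,\quad fc_1-sc_2,\quad fc_4-sc_3,\quad s(c_3-c_2),\\
f(c_2b_1-c_3b_4),\quad fc_2C_i(b_2-B_ib_3)\quad(1\le i\le4).
\end{gather*}
At the top level, the last four are replaced by $fc_2(b_2-b_3)$. Let $F_0$ be the difference $s-f$ at the top level. The result we use is the following. \emph{The element $F_0$ lies in the ideal. There is an absolute constant $c_0>0$ such that, for large $\ell$, every expression of $F_0$ in these generators has a coefficient of degree at least $\exp\exp(c_0\ell)$.}

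Let $J'_\ell$ be generated by the homogenizations of these generators with respect to a new variable $z$. Put $J_\ell=J'_\ell+(F_0)$. It is generated in degrees at most $5$.

\begin{lemma}\label{hard}
If $\ell$ is large and the generators of $J_\ell$ satisfy $\Syz\subset J_\ell O^e+\Syz_{\le\Delta}$ with $\Delta\ge5$, then $\Delta^{10\ell+1}\ge\exp\exp(c_0\ell)$.
\end{lemma}

\begin{proof}
Some power of $z$ is the $F_0$-entry of a syzygy. By hypothesis, it lies in the ideal generated by $J_\ell$ and some forms $g_i$ of degree at most $\Delta$ with $g_iF_0\in J'_\ell$.

Set $z=1$. The Mayr--Meyer generators and the $g_i$ now generate the unit ideal. By Koll\'ar's effective Nullstellensatz \cite{Ko}, $1$ is a combination of them in which every term has degree at most $\Delta^{10\ell}$. Multiply this identity by $F_0$. Each $g_iF_0$ is a combination of the Mayr--Meyer generators with coefficients of degree at most $\Delta$. We obtain an expression for $F_0$ with coefficients of degree at most $\Delta^{10\ell}+\Delta$.
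\end{proof}

\begin{lemma}\label{pack}
Fix $k\ge1$, and let $N=q^k$ with $q\to\infty$. There is $\ell=N^{2-o(1)}$ such that $J_\ell$ satisfies the hypothesis of Proposition \ref{matrix} with $h=O(k^2q^4)$.
\end{lemma}

\begin{proof}
Write $M_N=M_q^{\otimes k}$. Introduce unknowns $E^t_{ab}$, for $t\le k$ and $a,b\le q$, with the equations of $k$ commuting systems of $q\times q$ matrix units. This has length $O(k^2q^4)$. A solution over $R$ that deforms the standard one is an automorphism of $M_N(R)$. Applying its inverse to all unknowns is a retraction. So we may assume that the $E^t_{ab}$ are standard.

Call $\Lambda_1\otimes\dots\otimes\Lambda_k$ \emph{elementary} if each $\Lambda_t\colon M_q\to M_q$ is linear and sends every matrix unit to a matrix unit or to zero. Applying $\Lambda_t$ in factor $t$ to $X$ gives a sum of at most $q^2$ terms $E^t_{ca}XE^t_{bd}$. So an elementary map costs length $O(kq^2)$, using auxiliary unknowns.

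By Behrend's theorem \cite{Be}, there is a set $\Sigma$ of $q^{1-o(1)}$ integers in $[1,q/3]$ with no nontrivial three-term progression. Let $I=\{1,\dots,\lfloor q/3\rfloor\}\times\Sigma$. Define injections $\bk^I\to M_q$ by
\[
\alpha(e_{y,s})=E_{y,y+s},\qquad\beta(e_{y,s})=E_{y+s,y+2s},\qquad\gamma(e_{y,s})=E_{y,y+2s}.
\]
For $s,s',s''\in\Sigma$, the equation $s'+s''=2s$ forces $s'=s''=s$. Hence the transpose $\gamma^T$ sends $\alpha(\xi)\beta(\eta)$ to the coordinatewise product of $\xi$ and $\eta$. The $k$th tensor powers of $\alpha,\beta,\gamma$ have the same property.

Put $\ell=|I|^k$, and order $I^k$ lexicographically. Store a vector $\xi\in\bk^\ell$ as the matrix $\alpha^{\otimes k}(\xi)$. The stored vectors are the matrices fixed by the elementary map $(\alpha\alpha^T)^{\otimes k}$. On stored vectors:
\begin{itemize}
\item a coordinatewise product takes one matrix product and two elementary maps;
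\item the projections onto the first and last coordinates are elementary;
\item the shift by one position is a sum of $k$ elementary maps, one for each length of carry.
\end{itemize}

Use ten vectors for the ten kinds of variables. Use an eleventh for $z$, and require its consecutive coordinates to be equal. The generators of $J_\ell$ have the same form at every level except the first and last. So their vanishing is expressed by a bounded number of the operations above. The auxiliary unknowns are polynomials of degree at most $5$ in the variables, and they vanish at the origin. The germ of solutions with standard $E^t_{ab}$ is exactly $Y$.
\end{proof}

\begin{lemma}\label{upper}
There is an absolute constant $c$ with $C_d(i,r)\le\exp\exp(c\,d^2(r+1)(r+i))$.
\end{lemma}

\begin{proof}
We first reduce to one value of $n$, as in \cite[\S5]{MaMi} and \cite[\S7]{La}. The secant coordinate ring embeds in the $(r+1)$st tensor power of the Pl\"ucker ring, so its Schur functors have at most $d(r+1)$ rows. By the Koszul complex, those of $\Tor_i$ have at most $d(r+1+i)$ rows. So we may take $n=d(r+1+i)$.

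The secant cone is the closure of the image of a map given by forms of degree $d$ in $\rho=(r+1)dn$ variables. The graph of this map has dimension $\rho$. Its ideal is generated in degree $d$, in $\nu\le\rho+2^\rho$ variables. By Mayr and Ritscher \cite{MR}, such an ideal has, for any monomial order, a Gr\"obner basis of degree at most $d^{\,\nu^{O(1)}2^{O(\rho)}}=\exp\exp O(\rho)$.

An elimination order gives the same bound for a Gr\"obner basis of the secant ideal. The Taylor resolution of its initial ideal bounds the degrees of $\Tor_i$ by $i$ times this number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Part (b) is the case $i=1$ of Lemma \ref{upper}.

For (a), we may assume $\epsilon<1$. Fix $k$ with $2k/(k+4)>2-\epsilon$. Lemma \ref{pack} and Propositions \ref{matrix} and \ref{circuit} give a tight circuit with $m\le c_1k^2q^{k+4}$, for an absolute constant $c_1$, that encodes $J_\ell$ in some degree $D$. Take the largest $q$ with $c_1k^2q^{k+4}\le r+1$. Then
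\[
\ell=r^{2k/(k+4)-o(1)},\qquad D\le\exp(r^{O(1)}).
\]
Suppose forms of degree at most $\delta$ cut out $\Sec_r(\Gr(3,3r+3))$ as a scheme. Proposition \ref{detect} and Lemma \ref{hard} give
\[
\log\delta\ge\frac{\exp(c_0\ell)}{10\ell+1}-\log(3D).
\]
For large $r$, the right side exceeds $\exp(r^{2-\epsilon})$.

Finally let $d\ge3$ and $n\ge d+3r$. Wedging with $d-3$ new basis vectors embeds $\bigwedge^3\bk^{3r+3}$ in $\bigwedge^d\bk^n$. Contraction followed by projection is a left inverse. Both maps preserve the cones of decomposable tensors. So the smaller secant variety is a scheme-theoretic linear section of the larger one, and the same bound holds for the larger one.
\end{proof}

\section{Syzygies of Secant Ideals}\label{s6}

\begin{lemma}\label{increase}
Let $I$ be a homogeneous ideal in a polynomial ring $S$, and let $t_i$ be the top degree of $\Tor_i^S(S/I,\bk)$. Then $t_{i+1}>t_i$ for $i<\operatorname{codim}I$.
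\end{lemma}

\begin{proof}
This is standard. Let $\mathbf F$ be the minimal free resolution of $S/I$. Its dual is exact at $\mathbf F_i^*$, because $\operatorname{Ext}^i_S(S/I,S)=0$. Suppose $t_{i+1}\le t_i$. By minimality, a generator of $\mathbf F_i^*$ of degree $-t_i$ then maps to zero. So it is a boundary, which contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For fixed $d\ge3$ and $r$, the codimension of $\Sec_r(\Gr(d,n))$ tends to infinity with $n$. The lower bound therefore follows from Theorem \ref{A}(a) and Lemma \ref{increase}. The upper bound is Lemma \ref{upper}.
\end{proof}

\end{document}
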